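\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ps}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title[Limit laws for CAT(0) cubical complexes]{Hyperplanes, Invariant Means, and Limit Laws for CAT(0) cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(Z_n)$ be an admissible random walk with finite second moment and drift $\lambda$ on a group acting on a CAT(0) cubical complex $X$. If $X$ is finite-dimensional, we prove that $(d(Z_no,o)-n\lambda)/\sqrt n$ converges in law, with no assumption on the action. The limit is an explicit functional of a Brownian motion, and we determine when it is Gaussian and when it vanishes. In infinite dimension this fails, even for nonelementary actions. However, if the orbits are unbounded and the hyperplanes carry no invariant mean, then in any dimension the Central Limit Theorem holds, the second moment is necessary for it and sufficient for a Local Limit Theorem, and a third moment gives the optimal rate $n^{-1/2}$. This covers all essential nonelementary actions in finite dimension.
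\end{abstract}

\tableofcontents

\section{Introduction}

Consider a countable group $G$ acting by automorphisms on a CAT(0) cubical complex $X$, with combinatorial distance $d$ and base vertex $o$. Let $\mu$ be a probability measure on $G$ which is \emph{admissible}: its support generates $G$ as a semigroup. Take independent elements $g_1,g_2,\dots$ of law $\mu$ and put
$$Z_n=g_1\cdots g_n,\qquad |g|=d(go,o),\qquad D_n=|Z_n|.$$
If $\E|g_1|<\infty$, then $D_n/n$ converges almost surely to the drift $\lambda$.

Fern\'os, L\'ecureux and Math\'eus \cite{FLM} proved that $(D_n-n\lambda)/\sqrt n$ has a non-degenerate Gaussian limit, assuming that $X$ is finite-dimensional, that the action is nonelementary, and that $\E|g_1|^2<\infty$. Our first theorem removes the assumption on the action.

\begin{theorem}\label{thm:all}
Let $G$ act on a finite-dimensional CAT(0) cubical complex $X$, and let $\mu$ be admissible with finite second moment. There are integers $0\le r\le s\le\dim X$ and a centered Brownian motion $(B_0,\dots,B_s)$ in $\R^{s+1}$, with possibly singular covariance and with $B_1,\dots,B_s$ nonzero, such that the process $(D_{\lfloor nt\rfloor}-nt\lambda)/\sqrt n$, $0\le t\le1$, converges in law to
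$$\Lambda(t)=B_0(t)+\sum_{i=1}^r|B_i(t)|+\sum_{i=r+1}^s\Big(2\max_{t'\le t}B_i(t')-B_i(t)\Big).$$
Moreover:
\begin{enumerate}
\item $B_0$ is nonzero if and only if $\lambda>0$;
\item $\Lambda(1)$ is Gaussian (possibly degenerate) if and only if $s=0$;
\item $\Lambda(1)=0$ almost surely if and only if every finitely generated subgroup of $G$ has bounded orbits.
\end{enumerate}
\end{theorem}

Each of $B_1,\dots,B_s$ comes from a nonzero homomorphism from a finite index subgroup of $G$ to $\Z$. So if $G$ has no such homomorphism, the limit is Gaussian for every action. Both kinds of extra terms occur. For symmetric walks, $\Z$ acting on a line gives $|B_1|$, and $BS(1,2)$ acting on its Bass--Serre tree gives $2\max B_1-B_1$.

Finite dimensionality cannot simply be dropped, even for nonelementary actions (Proposition \ref{prop:example}). Our second theorem replaces it by a condition on the hyperplanes, and gives much more than convergence in law. We write $\Phi$ for the standard normal distribution function.

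\begin{theorem}\label{thm:gap}
Let $G$ act with unbounded orbits on a CAT(0) cubical complex of arbitrary dimension, with no invariant mean on the set of hyperplanes. Let $\mu$ be admissible.
\begin{enumerate}
\item If $\mu$ has finite second moment, then $\lambda>0$ and $(D_n-n\lambda)/\sqrt n$ converges in law to a centered Gaussian of variance $\sigma^2>0$. Conversely, if $(D_n-a_n)/\sqrt n$ is tight for some real numbers $a_n$, then $\mu$ has finite second moment.
\item If $\mu$ has finite second moment, there is an integer $q\ge1$ such that, uniformly in $k\in\Z$,
$$\sigma\sqrt{2\pi n}\;\Ps(D_n=k)=q\,\Ps(D_n\equiv k \bmod q)\,e^{-\frac{(k-n\lambda)^2}{2\sigma^2n}}+o(1).$$
\item If $\E|g_1|^p<\infty$ with $2<p\le3$, then
$$\sup_{x\in\R}\big|\Ps(D_n-n\lambda\le x\sigma\sqrt n)-\Phi(x)\big|=O(n^{1-p/2}).$$
\end{enumerate}
\end{theorem}

The rate $n^{-1/2}$ obtained for $p=3$ is optimal for every such walk, because $D_n$ is an integer. The modulus $q$ is needed: the simple random walk on a free group satisfies $D_n\equiv n \bmod 2$.

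\begin{corollary}\label{cor:nonelem}
Let $G$ act nonelementarily on a finite-dimensional CAT(0) cubical complex, and let $\mu$ be admissible. Then conclusions (1) and (3) of Theorem \ref{thm:gap} hold. If the action is essential, so does (2).
\end{corollary}

Besides \cite{FLM}, the closest earlier results are the following.
\begin{itemize}
\item Sawyer and Steger \cite{SS} and Ledrappier \cite{Led} proved Central Limit Theorems on trees. Benoist and Quint \cite{BQ} treated hyperbolic groups under a second moment.
\item Mathieu and Sisto \cite{MS} deduced the Central Limit Theorem from deviation inequalities.
\item Choi proved the Central Limit Theorem and its converse for nonelementary walks on hyperbolic spaces \cite{Ch1}. He extended the former to spaces with independent contracting isometries \cite{Ch2}, as did Le Bars \cite{LB} for CAT(0) spaces. A Berry--Esseen estimate with a rate slower than $n^{-1/2}$ appears in \cite{Ch3}.
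\item Cartwright, Kaimanovich and Woess \cite{CKW} found the non-Gaussian limit for drift-free walks fixing an end of a homogeneous tree. Bertacchi \cite{Be} treated Diestel--Leader graphs.
\item For $SL_2(\mathbb C)$, Dinh, Kaufmann and Wu \cite{DKW} proved a Local Limit Theorem under a second moment and the rate $n^{-1/2}$ under a third moment. Cai, Shao, Xiao and Zhang \cite{CSXZ} recently obtained the rate $n^{1-p/2}$ for strongly irreducible proximal matrix products.
\end{itemize}
Our theorems need no contracting isometry and no linear structure. For example, Theorem \ref{thm:gap} applies to $(\Z/2\Z)\wr H$ acting on the infinite cube $\bigoplus_H\Z/2\Z$, for any nonamenable countable group $H$. There $D_n$ is the number of lit lamps.

\medskip

The proofs use no boundary theory. The distance counts hyperplanes, so it is additive over invariant sets of hyperplanes. In finite dimension we split the hyperplanes into a set with no invariant mean, at most $\dim X$ ``directions'', and a set whose contribution is bounded. The first step of this splitting is related to flipping in \cite{CS} and to balanced half-spaces in \cite{CFI}. Directions and their characters are versions of Hagen's unidirectional boundary sets \cite{Ha} and of Caprace's transfer characters \cite[Appendix B]{CFI}. Along a direction we use a switching argument inspired by Gou\"ezel's pivots \cite{Gou}.

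On the first set we write the distance as the squared norm of the cocycle of Niblo and Reeves \cite{NR}, and use the spectral gap to show that distant steps interact exponentially little. For first-order laws for squared norms of cocycles see Guivarc'h \cite{Gu} and Erschler--Ozawa \cite{EO}. Our interaction terms have twice as many moments as $\mu$, as do the Gromov products in \cite{MS,Ch1}. The rate of convergence relies on a theorem of Jirak \cite{J}. We do not obtain a rate or a local theorem in the full generality of Theorem \ref{thm:all}.

\section{Background}

We identify $X$ with its vertex set. A half-space $h$ has a complement $h^*$ and a hyperplane $\hat h$. Two half-spaces $h,k$, or their hyperplanes, are \emph{transverse} if $h\cap k$, $h\cap k^*$, $h^*\cap k$ and $h^*\cap k^*$ are all nonempty. A pairwise transverse family of hyperplanes has at most $\dim X$ members. For a set $\cW$ of hyperplanes, $d_\cW(x,y)$ is the number of members of $\cW$ separating $x$ from $y$. The set of all hyperplanes gives $d$.

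A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets. We call a $G$-set \emph{nonamenable} if it has no invariant mean; this includes the empty set. By averaging, this property is unchanged on passing to a finite index subgroup. By weak$^*$ compactness, a nonamenable $G$-set is nonamenable for some finitely generated subgroup.

An action is \emph{nonelementary} if it has no finite orbit in the CAT(0) realization of $X$ or in its visual boundary. It is \emph{essential} if every half-space contains points of $Go$ arbitrarily far from its hyperplane. Both properties pass to finite index subgroups. The next result is used only for Corollary \ref{cor:nonelem}.

\begin{theorem}[{\cite[Proposition 3.5 and the Flipping Lemma]{CS}}]\label{thm:CS}
Let $G$ act nonelementarily on a finite-dimensional $X$. After cubical subdivision if necessary, $X$ contains an invariant convex subcomplex on which the action is essential. If the action on $X$ is essential, then for every half-space $h$ there is $g\in G$ with $gh\cap h=\varnothing$.
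\end{theorem}

For random sequences we write $U_k\approx U'_k$ if $n^{-1/2}\max_{k\le n}|U_k-U_k'|\to0$ in probability. Identically distributed square-integrable variables satisfy $U_k\approx0$. We use the invariance principle for square-integrable stationary ergodic martingale differences in $\R^N$ (see \cite[Chapter 7]{EK}), and the following result.

\begin{theorem}[{\cite[Theorem 2.2]{J}}]\label{thm:J}
Let $2<p\le3$ and let $(g_k)_{k\in\Z}$ be i.i.d. Let $\xi_k=F(g_k,g_{k-1},\dots)$ be centered and in $L^p$, and let $\xi'_k$ be obtained from $\xi_k$ by replacing $g_0$ with an independent copy. Assume that $\sum_{l\ge1}l^2\|\xi_l-\xi_l'\|_p<\infty$ and $\sum_{k\in\Z}\E\xi_0\xi_k>0$. Then $S_n=\xi_1+\dots+\xi_n$ satisfies
$$\sup_x\big|\Ps(S_n\le x\|S_n\|_2)-\Phi(x)\big|=O(n^{1-p/2}).$$
\end{theorem}

\section{Splitting the hyperplanes}

In this section $\delta=\dim X$ is finite and the action is arbitrary.

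\subsection{Invariant orientations}

\begin{proposition}\label{prop:split}
There are a finite index subgroup $G_0$, a nonamenable $G_0$-invariant set $\cN$ of hyperplanes, and a $G_0$-invariant family $\cO$ of pairwise intersecting half-spaces which consists of one side of each hyperplane outside $\cN$.
\end{proposition}

\begin{proof}
By Zorn's Lemma there is a maximal $G$-invariant family $\cO_0$ of pairwise intersecting half-spaces, possibly empty. By maximality, a half-space containing a member of $\cO_0$ belongs to $\cO_0$. Let $\cK$ be the set of hyperplanes with neither side in $\cO_0$. If $\hat h\in\cK$, then $h$ meets every member of $\cO_0$, since otherwise $h^*\in\cO_0$. Using maximality again,
\begin{equation}\label{eq:flip}
\text{if }\hat h\in\cK,\text{ then }gh\subset h^*\text{ for some }g\in G.
\end{equation}

Let $\cK_i$ be the classes of the equivalence relation on $\cK$ generated by non-transversality. Hyperplanes in different classes are transverse, so there are at most $\delta$ classes. The stabilizer $G_i$ of $\cK_i$ therefore has finite index. If $\hat h\in\cK_i$, the element $g$ in \eqref{eq:flip} lies in $G_i$.

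Suppose that $G_i$ preserves a mean $\omega$ on $\cK_i$. We show that a subgroup of index at most $2$ in $G_i$ preserves a pairwise intersecting family $\cO_i$ consisting of one side of each member of $\cK_i$.

For $\hat h\in\cK_i$, let $A(h)$ be the set of members of $\cK_i$ having a side strictly contained in $h$, and let $a(h)=\omega(A(h))$. The sets $A(h)$ and $A(h^*)$ are disjoint, and all other members of $\cK_i$ are equal or transverse to $\hat h$. By \eqref{eq:flip}, $a(h)=a(gh)\le a(h^*)$. By symmetry, $a(h)=a(h^*)$. If $k\subset h$, then $A(k)\subset A(h)$ and $A(h^*)\subset A(k^*)$, so
$$a(k)\le a(h)=a(h^*)\le a(k^*)=a(k).$$
Hence both inclusions are equalities modulo null sets. Since $\cK_i$ is a single class, the unordered pair $\{A(h),A(h^*)\}$ is independent of $\hat h$ modulo null sets. Denote it by $\{A,A'\}$. It is preserved by $G_i$.

If $\omega(A)>0$, let $\cO_i$ consist of the $h$ with $A(h)=A$ modulo null sets. Two such half-spaces $h,k$ must meet, since $k\subset h^*$ would make $A(k)$ and $A(h)$ disjoint.

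If $\omega(A)=0$, take a maximal pairwise transverse family $F\subset\cK_i$. It is finite, so almost every member of $\cK_i$ is equal or transverse to each member of $F$, and hence belongs to $F$. Thus some $\hat k\in F$ has positive mass. It lies in no $A(h)$, so it is transverse to all other members of $\cK_i$. Therefore $\cK_i=\{\hat k\}$, and we take $\cO_i=\{k\}$.

Let $\cN$ be the union of the classes $\cK_i$ which are nonamenable $G_i$-sets. Let $\cO$ be the union of $\cO_0$ and the families $\cO_i$ for the other classes. Let $G_0$ be the intersection of all the finite index subgroups above. An invariant mean on $\cN$ would give positive mass to one of its classes, so none exists.
\end{proof}

\subsection{Directions}

\begin{definition}
A \emph{direction} is a family $\cP$ of pairwise intersecting half-spaces such that $V=\{h\in\cP:o\notin h\}$ is infinite and each $h\in\cP$ contains all but finitely many members of $V$. We write $d_\cP$ for the distance counting the hyperplanes of $\cP$.
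\end{definition}

\begin{proposition}\label{prop:dir}
After replacing $G_0$ by a finite index subgroup, there are at most $\delta$ directions $\cP_a$, each $G_0$-invariant, such that
$$d(go,o)-d_\cN(go,o)-\sum_a d_{\cP_a}(go,o)$$
is bounded on $G_0$.
\end{proposition}

\begin{proof}
Two members of $U=\{h\in\cO:o\notin h\}$ are nested or transverse. By Dilworth's Theorem, $U$ is a disjoint union of at most $\delta$ chains. Each member of $U$ is contained in only finitely many others, so the infinite chains are decreasing sequences.

For $h\in\cO$ let $O_h=\{k\in\cO:k\subsetneq h\}$. The set $O_h\setminus U$ is finite, since its members separate $o$ from any given vertex of $h^*$. Also $O_h$ meets each infinite chain in an empty or a cofinite subset. So the class of $O_h$ modulo finite sets, which we call the \emph{type} of $h$, takes finitely many values. The group $G_0$ permutes the types, and we pass to the subgroup fixing each of them.

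Let $\cP$ be the set of members of $\cO$ of a given type, and let $V=\cP\cap U$. For $g\in G_0$ we have $d_\cP(go,o)=|V\triangle gV|$, which is bounded if $V$ is finite. Along an infinite chain the type decreases, so it is eventually constant. Hence at most $\delta$ types have $V$ infinite, and such a $V$ is, up to a finite set, a union of infinite chains. If $k\in V$ lies on one of these chains, then $O_k$ contains almost all of that chain. The same then holds for $O_h$, for every $h$ of the same type as $k$. So $\cP$ is a direction.
\end{proof}

\subsection{The distance along a direction}\label{sec:along}

Let $\cP$ be a direction invariant under a group which, in this subsection, we call $G$. Note that $gV=\{h\in\cP:go\notin h\}$. For sets with finite symmetric difference put $[A:B]=|A\setminus B|-|B\setminus A|$, so that $[A:B]+[B:C]=[A:C]$. For $h\in\cP$, the set $V_h=\{k\in\cP:k\subsetneq h\}$ differs from $V$ by a finite set. Define
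$$\chi(g)=[V:gV],\qquad u(g)=|V\setminus gV|,\qquad \beta(h)=[V:V_h].$$
Then $\chi:G\to\Z$ is a homomorphism, $|\chi(g)|\le|g|$, $u(g)\le|g|$, and
\begin{equation}\label{eq:basic}
d_\cP(go,o)=2u(g)-\chi(g),\qquad \beta(gh)=\beta(h)+\chi(g).
\end{equation}
We call $\beta(h)$ the \emph{level} of $h$. Levels are positive on $V$, and $k\subsetneq h$ implies $\beta(k)>\beta(h)$. So each set $F_j=V\cap\beta^{-1}(j)$ is pairwise transverse and has at most $\delta$ members.

\begin{lemma}\label{lem:elliptic}
If $\chi=0$, then $d_\cP(\gamma_1\cdots\gamma_no,o)\le2\delta^2\max_k|\gamma_k|$ for all $\gamma_1,\dots,\gamma_n\in G$.
\end{lemma}

\begin{proof}
Let $L=\max|\gamma_k|$. Define the depth of $h\in V$ as the number of members of $V$ containing $h$. Members of equal depth are transverse, so the set $A$ of members of depth at most $L$ has size at most $\delta L$. If $h\in V\setminus\gamma_kV$, then every member of $V$ containing $h$ separates $o$ from $\gamma_ko$, so $h\in A$. For $j\notin\beta(A)$ we get $F_j\subset\gamma_kV\cap\beta^{-1}(j)=\gamma_kF_j$, hence $\gamma_kF_j=F_j$ for all $k$. Thus $V$ and $\gamma_1\cdots\gamma_nV$ differ on at most $\delta L$ levels, and by at most $2\delta$ members on each.
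\end{proof}

Now suppose $\chi\ne0$, and fix $t\in G$ such that $\chi(t)=c>0$ generates $\chi(G)$. Define
$$\eta(g)=\max\{\beta(h):h\in V\triangle gV\},\qquad\max\varnothing=-\infty.$$
From \eqref{eq:basic} we get
\begin{equation}\label{eq:ultra}
\eta(gg')\le\max\big(\eta(g),\chi(g)+\eta(g')\big),\qquad\eta(g^{-1})=\eta(g)-\chi(g).
\end{equation}

\begin{lemma}\label{lem:eta}
There is a constant $C_0$ such that $|u(g)-\eta(g)^+|\le C_0$ for all $g$. If $\eta$ is bounded above on $\ker\chi$, then $d_\cP(go,o)-|\chi(g)|$ is bounded on $G$.
\end{lemma}

\begin{proof}
Choose $j_0$ such that $V$ and $tV$ agree on all levels $\ge j_0+c$. Let $n(j)$ be the number of members of $V$ of level at most $j$. For $j\ge j_0$ we have $c=[V:tV]=n(j+c)-n(j)$. So there is $C$ with $|n(j)-j^+|\le C$ for all $j$.

Enlarging $C$, we claim that if $h,k\in V$ and $\beta(k)\ge\beta(h)+C$, then $k\subset h$. For the finitely many $h$ of level less than $j_0+c$, this follows from the definition of a direction. For the others, $t^{-1}h$ and $t^{-1}k$ lie in $V$, and we conclude by induction on $\beta(h)$.

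Clearly $u(g)\le\eta(g)^++C$. Suppose that the maximum defining $\eta(g)$ is attained at $h\in V\setminus gV$. Every member of $V$ of level at most $\eta(g)-C$ contains $h$, hence contains $go$. Thus $u(g)\ge\eta(g)-2C$. If the maximum is attained in $gV\setminus V$, apply this to $g^{-1}$ and add $\chi(g)$ to both sides, using $u(g)=u(g^{-1})+\chi(g)$. This proves the first assertion with $C_0=2C$.

If $\eta$ is bounded above on $\ker\chi$, then $d_\cP(fo,o)=2u(f)$ is bounded for $f\in\ker\chi$. Every $g$ has the form $t^nf$, so it suffices to consider $g=t^n$, and by symmetry we may take $n<0$. Then $\eta(t^n)\le\eta(t^{-1})$ by \eqref{eq:ultra}. So $u(t^n)$ is bounded, and \eqref{eq:basic} concludes.
\end{proof}

When $\chi\neq0$, we call $\cP$ \emph{lineal} if $\eta$ is bounded above on $\ker\chi$, and \emph{focal} otherwise.

\section{Random walks}

\subsection{The random walk on a nonamenable set of hyperplanes}\label{sec:gap}

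Here the dimension is arbitrary. Let $\cW$ be a nonamenable $G$-invariant set of hyperplanes. In this subsection $|g|$, $D_n$ and $\lambda$ refer to $d_\cW$.

Let $\pi$ be the representation of $G$ on the $\ell^2$ space of the sides of members of $\cW$, each side having weight $1/2$. Put $P=\sum_g\mu(g)\pi(g)$.

\begin{lemma}\label{lem:rho}
There are $C$ and $0<\rho<1$ such that $\|P^n\|\le C\rho^n$.
\end{lemma}

\begin{proof}
This is the classical argument. If the spectral radius is $1$, there are $z$ of modulus $1$ and complex unit vectors $f_i$ with $Pf_i-zf_i\to0$. Then
$$\sum_g\mu(g)\|\pi(g)f_i-zf_i\|^2=2-2\operatorname{Re}\langle Pf_i,zf_i\rangle\to0.$$
So the functions $|f_i|^2$ are asymptotically invariant in $\ell^1$ under the support of $\mu$, hence under $G$. A weak$^*$ limit point pushes forward to an invariant mean on $\cW$.
\end{proof}

Let $b(g)$ be the function $h\mapsto1_h(go)-1_h(o)$. Then
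$$b(gg')=b(g)+\pi(g)b(g'),\qquad\|b(g)\|^2=|g|.$$
Extend the increments to an i.i.d.\ sequence $(g_k)_{k\in\Z}$, and let $\cF_k=\sigma(g_j:j\le k)$. Extend the walk by $Z_0=e$ and $Z_k=Z_{k-1}g_k$ for all $k$. Put
$$w_k=b(Z_k)-b(Z_{k-1})=\pi(Z_{k-1})b(g_k),\qquad c_{jk}=\langle w_j,w_k\rangle\quad(j<k).$$
Then $c_{jk}$ is an integer, since the two sides of a hyperplane contribute equally. It is a function of $(g_j,\dots,g_k)$, namely
$$c_{jk}=-\langle b(g_j^{-1}),\pi(g_{j+1}\cdots g_{k-1})b(g_k)\rangle.$$
Expanding $\|w_1+\dots+w_n\|^2$ gives
\begin{equation}\label{eq:expand}
D_n=\sum_{k=1}^n|g_k|+2\sum_{1\le j<k\le n}c_{jk}.
\end{equation}

\begin{lemma}\label{lem:interaction}
For $p\ge1$ and $j<k$, we have $\E|c_{jk}|^p\le C\rho^{k-j}\big(\E|g_1|^{p/2}\big)^2$.
\end{lemma}

\begin{proof}
Take absolute values coordinatewise and average over $g_{j+1},\dots,g_{k-1}$:
$$\E\big[|c_{jk}|\,\big|\,g_j,g_k\big]\le\big\langle|b(g_j^{-1})|,P^{k-j-1}|b(g_k)|\big\rangle\le C\rho^{k-j}\sqrt{|g_j||g_k|}.$$
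Also $|c_{jk}|\le\sqrt{|g_j||g_k|}$. Multiply by the $(p-1)$th power of this bound and integrate.
\end{proof}

Assume now that $\mu$ has finite second moment. The following series converge absolutely in $L^2$ and almost surely, and define stationary sequences:
$$\xi_k=|g_k|+2\sum_{j<k}c_{jk},\qquad\psi_k=2\sum_{j\le k<l}\E[c_{jl}\mid\cF_k],$$
where $k$ is fixed in both sums. For $S_n=\xi_1+\dots+\xi_n$ we have
\begin{equation}\label{eq:SD}
S_n-D_n=2\sum_{j\le0<k\le n}c_{jk},
\end{equation}
which is dominated by a square-integrable variable independent of $n$. In particular $\E\xi_1=\lambda$. Following Gordin's method \cite{Go}, put
$$M_k=\xi_k-\lambda+\psi_k-\psi_{k-1}.$$

\begin{proposition}\label{prop:mart}
The $M_k$ are square-integrable stationary ergodic martingale differences, and:
\begin{enumerate}
\item $D_n-n\lambda\approx M_1+\dots+M_n$;
\item on the event $\{Z_N=e\}$ we have $M_1+\dots+M_N=-N\lambda$;
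\item $\lambda=0$ if and only if $g\mapsto|g|$ is bounded, and in that case $M_1=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\E[M_k\mid\cF_{k-1}]$ the terms $c_{jl}$ with $j<k$ cancel. What remains is $\E|g_k|+2\sum_{l>k}\E c_{kl}-\lambda=0$. Item (1) follows from \eqref{eq:SD} and $\psi_k\approx0$.

Let $v=\sum_{i\ge0}P^i\,\E b(g_1)$. Summing over $l$ in the definition of $\psi_k$ gives $\psi_k=2\sum_{j\le k}\langle w_j,\pi(Z_k)v\rangle$ for $k\ge0$. If $Z_N=e$, then $w_1+\dots+w_N=0$. Hence $\psi_N=\psi_0$, and $S_N=D_N=0$ by \eqref{eq:SD}. This proves (2).

For (3) we use the harmonic cocycle $b_0(g)=b(g)+\pi(g)v-v$, as in \cite{Gu}. It satisfies $\E b_0(g_1)=0$, so $\E\|b_0(Z_n)\|^2=n\,\E\|b_0(g_1)\|^2$. Since $\|b_0-b\|\le2\|v\|$, we get $\lambda=\E\|b_0(g_1)\|^2$. If $\lambda=0$, then $b_0$ vanishes on the support of $\mu$, hence on $G$, and $b$ is bounded. Conversely, if $b$ is bounded, then $\lambda=0$, and (1) and the invariance principle force $\E M_1^2=0$.
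\end{proof}

\subsection{The random walk along a direction}

We return to the setting of \S\ref{sec:along}.

\begin{proposition}\label{prop:walkdir}
Let $\cP$ be a $G$-invariant direction in a finite-dimensional complex. Assume that $\mu$ has finite second moment and that its support is all of $G$. Put $x_k=\chi(Z_k)$ and $x_k^*=\max_{0\le i\le k}x_i$. Then
$$d_\cP(Z_ko,o)\approx\begin{cases}0&\text{if }\chi=0,\\ \operatorname{sign}(\E x_1)\,x_k&\text{if }\E x_1\ne0,\\ |x_k|&\text{if }\E x_1=0\text{ and $\cP$ is lineal},\\ 2x_k^*-x_k&\text{if }\E x_1=0\text{ and $\cP$ is focal}.\end{cases}$$
\end{proposition}

\begin{proof}
The first and third cases follow from Lemmas \ref{lem:elliptic} and \ref{lem:eta}. Suppose $\chi\neq0$. We have $\eta(g)\le|g|+C_0$, so \eqref{eq:ultra} and Lemma \ref{lem:eta} give
\begin{equation}\label{eq:upper}
x_k^+\le u(Z_k)\le x_k^*+\max_{i\le k}|g_i|+2C_0.
\end{equation}
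If $\E x_1<0$, then $x_k^*$ is almost surely bounded, so $u(Z_k)\approx0$. If $\E x_1>0$, then $x_k^*\approx x_k$ by Donsker's Theorem, so $u(Z_k)\approx x_k$. With \eqref{eq:basic} this settles the second case.

In the last case we must prove a lower bound for $u(Z_k)$ matching the upper bound in \eqref{eq:upper}. Choose $f\in\ker\chi$ with $\eta(f)>|t|+C_0$. Put $\ell(g)=|g|$ for $g\ne e$, and $\ell(e)=|f|$. Let $\cG$ be the $\sigma$-algebra which records all the increments, except that it does not distinguish $e$ from $f$. Call $k\ge1$ a \emph{switch}, of \emph{height} $x_{k-1}$, if
$$g_k\in\{e,f\}\quad\text{and}\quad x_{i-1}+\ell(g_i)\le x_{k-1}+|t|\ \text{ for all }1\le i<k.$$
The sequence $(x_k)$ and the set of switches are $\cG$-measurable. Given $\cG$, the values at the switches are independent, and each of the two values has probability at most some fixed $\theta<1$.

\medskip
\textbf{Step 1: switching.} Fix $n$ and a real number $j$. Fix all increments except those at the switches $k\le n$ of height at least $j$. We claim that at most one choice of the remaining increments gives $\eta(Z_n)<j$.

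Suppose that two choices do, with products $Y$ and $Y'$. Let $k$ be the last time at which they differ. We may write $Y=AfB$ and $Y'=A'B$, where $\chi(A)=\chi(A')=x_{k-1}\ge j$. By \eqref{eq:ultra} and the definition of a switch,
$$\eta(A),\ \eta(A')\le x_{k-1}+|t|+C_0.$$
Since $\chi(Y)=\chi(Y')$, we also have $\eta(YY'^{-1})\le\max(\eta(Y),\eta(Y'))<j$. Applying \eqref{eq:ultra} to $f=A^{-1}(YY'^{-1})A'$ gives
$$\eta(f)\le\max\big(\eta(A),\eta(YY'^{-1}),\eta(A')\big)-x_{k-1}\le|t|+C_0,$$
a contradiction. Consequently, if $j$ is $\cG$-measurable and $R$ is the number of switches $k\le n$ of height at least $j$, then
\begin{equation}\label{eq:switch}
\Ps(\eta(Z_n)<j\mid\cG)\le\theta^R.
\end{equation}

\medskip
\textbf{Step 2: counting switches.} Let $0=\tau_0<\tau_1<\cdots$ be the times of the strict records of $(x_k)$. They are finite because the walk is centered and nonconstant. The blocks of increments indexed by $(\tau_{i-1},\tau_i]$ are i.i.d. Put
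$$H_i=x_{\tau_i}-x_{\tau_{i-1}},\qquad J_i=\max_{\tau_{i-1}<k\le\tau_i}\big(x_{k-1}+\ell(g_k)\big)-x_{\tau_{i-1}},$$
so that $1\le H_i\le J_i$. For an integer $y\ge0$, reversing the order of the increments gives
$$\sum_k\Ps(k<\tau_1,\ x_k=-y)=\sum_k\Ps\big(x_k=\min_{i\le k}x_i=-y\big)\le\frac1{\Ps(x_1<0)}.$$
Hence $\Ps(J_1>z)\le C\sum_{y\ge0}\Ps(\ell(g_1)>z+y)$. The second moment assumption now gives $\E J_1<\infty$.

Extend the blocks to an i.i.d.\ sequence indexed by $\Z$. Call $i$ \emph{good} if block $i+1$ starts with $e$ or $f$, and
$$J_l\le H_l+\dots+H_i+|t|\quad\text{for all }l\le i.$$
If $i\ge0$ is good, then $\tau_i+1$ is a switch of height $x_{\tau_i}$. Being good has positive probability. Indeed $J_l=o(|l|)$ almost surely, so for some integer $z\ge1$ the event $\sup_{l\le0}(J_l-H_l-\dots-H_0)\le z$ has positive probability. If moreover blocks $1,\dots,z$ each consist of the single step $t$, and block $z+1$ starts with $e$, then $z$ is good.

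By the Ergodic Theorem and the law of large numbers for $(H_i)$, there is $\kappa>0$ such that, almost surely, the number of good $i\ge0$ with $x_{\tau_i}<y$ is asymptotic to $\kappa y$ as $y\to\infty$.

\medskip
\textbf{Step 3: conclusion.} Fix $0<\eps<1$. A good index $i\geq 0$ with $x_{\tau_i}<x_k^*$ satisfies $\tau_i<k$. So almost surely, for all large $n$, whenever $x_k^*\ge n^{1/3}$ there are at least $\kappa\eps n^{1/3}/2$ switches up to time $k$ of height at least $(1-\eps)x_k^*$. By \eqref{eq:switch}, almost surely for large $n$,
$$\Ps\big(\exists k\le n:\ x_k^*\ge n^{1/3},\ \eta(Z_k)<(1-\eps)x_k^*\ \big|\ \cG\big)\le n\theta^{\kappa\eps n^{1/3}/2}.$$
By bounded convergence and Lemma \ref{lem:eta}, with probability tending to $1$,
$$u(Z_k)\ge x_k^*-\eps x_n^*-n^{1/3}-C_0\quad\text{for all }k\le n.$$
Since $x_n^*/\sqrt n$ is tight and $\eps$ is arbitrary, this and \eqref{eq:upper} give $u(Z_k)\approx x_k^*$.
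\end{proof}

\section{Proof of the limit theorems}

\subsection{Arbitrary actions in finite dimension}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:all}]
Take $G_0$, $\cN$ and the directions $\cP_a$ from Proposition \ref{prop:dir}, and let $\chi_a$ be the homomorphism attached to $\cP_a$. Toss an independent fair coin at each step. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the positive times at which $Z_k\in G_0$ and the coin shows heads. Put $Y_j=Z_{T_j}$ and $y_j=Y_{j-1}^{-1}Y_j$.

The pairs $(y_j,T_j-T_{j-1})$ are i.i.d. The time $T_1$ has an exponential tail, since $G_0Z_k$ is an irreducible Markov chain on a finite set. By Wald's second identity, $R_j=\sum_{T_{j-1}<k\le T_j}|g_k|$ is square-integrable. So $y_1$ has finite second moment. By admissibility, and thanks to the coins, its law has full support on $G_0$.

Apply Proposition \ref{prop:mart} to the walk $(Y_j)$ and the set $\cN$. This gives a drift $\lambda_\cN$ and martingale differences $M_j$. Let $I$ be the set of $a$ with $\E\chi_a(y_1)\ne0$, and let $\epsilon_a$ be the sign of this expectation. Number from $1$ to $s$ the directions with $\chi_a\ne0$ and $\E\chi_a(y_1)=0$, with the $r$ lineal ones first. Put
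$$\lambda'=\frac{\lambda_\cN+\sum_{a\in I}|\E\chi_a(y_1)|}{\E T_1},$$
$$\zeta_j=M_j+\lambda_\cN+\sum_{a\in I}\epsilon_a\chi_a(y_j)-\lambda'(T_j-T_{j-1}).$$
Propositions \ref{prop:dir}, \ref{prop:mart} and \ref{prop:walkdir} give
$$|Y_j|-\lambda'T_j\approx\sum_{l\le j}\zeta_l+\sum_{i=1}^r|\chi_i(Y_j)|+\sum_{i=r+1}^s\Big(2\max_{0\le l\le j}\chi_i(Y_l)-\chi_i(Y_j)\Big).$$
The vectors $(\zeta_j,\chi_1(y_j),\dots,\chi_s(y_j))$ are square-integrable stationary ergodic martingale differences. Their partial sums therefore satisfy the invariance principle, and the right-hand side is a continuous homogeneous functional of these partial sums.

Let $N(k)=\max\{j:T_j\le k\}\le k$. We have $\big|D_k-|Y_{N(k)}|\big|\le R_{N(k)+1}$ and $0\le k-T_{N(k)}\le T_{N(k)+1}-T_{N(k)}$. Hence
$$D_k-\lambda'k\approx|Y_{N(k)}|-\lambda'T_{N(k)}.$$
Almost surely, $N(\lfloor nt\rfloor)/n\to t/\E T_1$ uniformly on $[0,1]$. Composing with this time change proves the convergence, with $\lambda'$ in place of $\lambda$. The covariance of $(B_0,\dots,B_s)(1)$ is that of $(\zeta_1,\chi_1(y_1),\dots,\chi_s(y_1))$ divided by $\E T_1$. In particular $D_n/n\to\lambda'$ in probability, so $\lambda'=\lambda$. For $i\ge1$ the motion $B_i$ is nonzero, because $\chi_i\ne0$ and $y_1$ has full support.
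\end{proof}

\subsection{Non-degeneracy and shape of the limit law}

\begin{proof}[Proof of items (1)--(3) of Theorem \ref{thm:all}]
(1) The event $\{y_1=e\}$ has positive probability, and on it $\zeta_1=-\lambda T_1$ by Proposition \ref{prop:mart}(2). So $B_0\ne0$ if $\lambda>0$. If $\lambda=0$, then $I$ is empty and $\lambda_\cN=0$, so $\zeta_1=0$ by Proposition \ref{prop:mart}(3).

(2) If $s=0$ there is nothing to prove. Suppose $s\ge1$. The term of $\Lambda(1)$ with index $i\ge1$ is at least $|B_i(1)|$. Hence $\Lambda(1)\ge B_0(1)+\eps B_1(1)$ for every $\eps\in[-1,1]$. If one Gaussian variable dominates another, comparing both tails shows that their variances agree. So if $\Lambda(1)$ were Gaussian, the variance of $B_0(1)+\eps B_1(1)$ would not depend on $\eps$. This contradicts $B_1\ne0$.

(3) By (1) and (2), $\Lambda(1)=0$ if and only if $\lambda=0$ and $s=0$. This is equivalent to $\lambda_\cN=0$ and $\chi_a=0$ for all $a$. In that case Proposition \ref{prop:mart}(3) and Lemma \ref{lem:elliptic} show that finitely generated subgroups of $G_0$, and hence of $G$, have bounded orbits.

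Conversely, assume that all finitely generated subgroups have bounded orbits. Then every $\chi_a$ vanishes, since $|\chi_a(g)|\le|g|$. Consider the affine isometric action $w\mapsto\pi(g)w+b(g)$ of $G_0$ associated with $\cN$. Each finitely generated subgroup has a bounded orbit, hence a fixed point. Choose such a subgroup $H$ for which $\cN$ is nonamenable. Then $\pi(H)$ has no nonzero invariant vector, so the fixed point of $H$ is unique. It is therefore fixed by $\langle H,g\rangle$ for every $g\in G_0$. Thus $b$ is bounded and $\lambda_\cN=0$.
\end{proof}

\subsection{The Central Limit Theorem and its converse}

We now assume the hypotheses of Theorem \ref{thm:gap}, and use \S\ref{sec:gap} with $\cW$ the set of all hyperplanes.

\begin{proof}[Proof of Theorem \ref{thm:gap}(1)]
If $\mu$ has finite second moment, Proposition \ref{prop:mart} gives $\lambda>0$ and the Gaussian limit, with $\sigma^2=\E M_1^2$. Choose $N\ge1$ with $\Ps(Z_N=e)>0$. Then
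$$N\sigma^2=\E(M_1+\dots+M_N)^2\ge N^2\lambda^2\,\Ps(Z_N=e)>0.$$

Conversely, make no moment assumption, and suppose that $(D_n-a_n)/\sqrt n$ is tight. Choose $K$ with $\Ps(|D_n-a_n|>K\sqrt n)\le1/10$ for all $n$. The triangle inequality gives
$$a_{n+n'}\le a_n+a_{n'}+3K\sqrt{n+n'}.$$
Splitting each integer into two nearly equal halves, we obtain by induction $a_n\le(|a_1|+10K)n-10K\sqrt n$. So there is $K'$ with $\Ps(D_k>K'n)\le1/10$ for all $k\le n$. Stopping at the first $k$ with $D_k>2K'n$ gives
$$\tfrac9{10}\,\Ps\big(\max_{k\le n}D_k>2K'n\big)\le\Ps(D_n>K'n)\le\tfrac1{10}.$$
Since $|g_k|\le D_{k-1}+D_k$, it follows that $\Ps(|g_1|\le4K'n)^n\ge8/9$. Thus $\Ps(|g_1|>4K'n)=O(1/n)$, and $\E|g_1|^{1/2}<\infty$.

By Lemma \ref{lem:interaction} with $p=1$, the double sum in \eqref{eq:expand} is $O(n)$ in $L^1$. Hence $\frac1n\sum_{k\le n}|g_k|$ is bounded in probability, and the strong law gives $\E|g_1|<\infty$.

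Now Lemma \ref{lem:interaction} applies with $p=2$. For fixed $l$, the variables $c_{k-l,k}$ and $c_{k'-l,k'}$ are independent when $|k-k'|>l$. So the double sum in \eqref{eq:expand} has standard deviation at most $\sum_lC\sqrt{n(2l+1)\rho^l}=O(\sqrt n)$. Therefore the sums $\sum_{k\le n}|g_k|$, suitably centered and divided by $\sqrt n$, are tight. Their characteristic functions are equicontinuous, so for some $z>0$ the sequence $n\,\E\big[1-\cos\big(z(|g_1|-|g_2|)/\sqrt n\big)\big]$ is bounded. By Fatou's Lemma $|g_1|-|g_2|$ is square-integrable, and hence so is $|g_1|$.
\end{proof}

\subsection{The Local Limit Theorem}

Assume that $\mu$ has finite second moment. Since $c_{jk}$ is an integer,
\begin{equation}\label{eq:rare}
\Ps(c_{jk}\ne0)\le\E|c_{jk}|\le C\rho^{k-j}.
\end{equation}
For $L\ge1$, replace $g_1,\dots,g_L$ by independent copies, and mark the resulting quantities with a prime. Define
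$$\Delta_L=\sum_{k=1}^L(|g_k|-|g_k'|)+2\sum_{\substack{j<k\\ [j,k]\cap[1,L]\ne\varnothing}}(c_{jk}-c'_{jk}).$$
By \eqref{eq:rare} this is almost surely a finite sum of integers, and it differs from $D_L-D_L'$ by a quantity bounded in $L^1$. Hence
\begin{equation}\label{eq:DeltaCLT}
\Delta_L/\sqrt L\ \text{ converges in law to a centered Gaussian of variance }2\sigma^2.
\end{equation}

Let $q\Z$, with $q\ge1$, be the subgroup generated by the supports of the laws of all the $\Delta_L$. It is nonzero by \eqref{eq:DeltaCLT}. These supports increase with $L$, because $g'_{L+1}=g_{L+1}$ has positive conditional probability given the other increments. So for some $L_0$, finitely many points of the support of $\Delta_{L_0}$ generate $q\Z$. Writing $\|z\|_q$ for the distance from $z\in\R$ to $\frac{2\pi}q\Z$, we deduce that for some $c>0$,
\begin{equation}\label{eq:aperiodic}
\E[1-\cos(z\Delta_{L_0})]\ge c\|z\|_q^2\qquad\text{for all }z.
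\end{equation}

For large $n$, let $m$ be the least integer with $\rho^m\le n^{-3}$, so that $m\asymp\log n$. Define $\widetilde D_n$ and $\widetilde\Delta_L$ by keeping only the terms $c_{jk},c'_{jk}$ with $k-j\le m$. By \eqref{eq:rare}, uniformly for $L\le n$,
\begin{equation}\label{eq:trunc}
\Ps(D_n\ne\widetilde D_n)+\Ps(\Delta_L\ne\widetilde\Delta_L)=O(n^{-2}).
\end{equation}

\begin{lemma}\label{lem:fourier}
There are $c,C>0$ such that, for large $n$ and all $z\in\R$, almost surely
$$\big|\E[e^{iz\widetilde D_n}\mid\cF_{\lfloor n/2\rfloor}]\big|\le Ce^{-cn\|z\|_q^2}+Ce^{-cn/m^2}.$$
In particular $\sup_k\Ps(\widetilde D_n=k\mid\cF_{\lfloor n/2\rfloor})\le C/\sqrt n$.
\end{lemma}

\begin{proof}
Let $L\le m$. Place $K=\lfloor n/(2L+4m)\rfloor$ disjoint windows of $L+2m$ consecutive indices in $(\lfloor n/2\rfloor,n]$. Call the $L$ middle indices of each window \emph{free}. A term of $\widetilde D_n$ involving a free index has all its indices in that window. Let $W_l$ be the sum of these terms for window $l$.

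Condition on all the increments which are not free. Then $\widetilde D_n-\sum W_l$ is fixed and the $W_l$ are independent. Their conditional characteristic functions $\varphi_l(z)$ depend on disjoint windows, so they are i.i.d.\ and independent of $\cF_{\lfloor n/2\rfloor}$. Resampling the free increments shows that $\E|\varphi_l(z)|^2=\E\cos(z\widetilde\Delta_L)$. By Cauchy--Schwarz and \eqref{eq:trunc},
$$\big|\E[e^{iz\widetilde D_n}\mid\cF_{\lfloor n/2\rfloor}]\big|\le\big(\E\cos(z\widetilde\Delta_L)\big)^{K/2}\le C\exp\Big(-\frac K2\,\E[1-\cos(z\Delta_L)]\Big).$$
Note that $K\ge cn/m$, and that $\cos(z\Delta_L)=\cos(\|z\|_q\Delta_L)$ because $\Delta_L\in q\Z$.

If $\|z\|_q\ge m^{-1/2}$, take $L=L_0$ and use \eqref{eq:aperiodic} to get the bound $Ce^{-cn/m^2}$. Otherwise take $L=m$. By \eqref{eq:DeltaCLT}, the event $\sqrt m\le|\Delta_m|\le2\sqrt m$ has probability bounded below. So $\E[1-\cos(z\Delta_m)]\ge cm\|z\|_q^2$, which gives the bound $Ce^{-cn\|z\|_q^2}$. The last assertion follows by Fourier inversion.
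\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(2)]
Let $z_a=2\pi a/q$ for $0\le a<q$. We first show that, for each fixed $y\in\R$,
\begin{equation}\label{eq:resonance}
\E\big[e^{iz_aD_n}e^{iy(D_n-n\lambda)/\sqrt n}\big]=\E[e^{iz_aD_n}]\,e^{-\sigma^2y^2/2}+o(1).
\end{equation}
Let $D_n'$ be obtained by resampling $g_{m+1},\dots,g_{n-m}$. The difference between the truncations of $D_n$ and $D_n'$ has the law of $\widetilde\Delta_{n-2m}$. By \eqref{eq:trunc}, $D_n\equiv D_n'\bmod q$ with probability $1-o(1)$. On the other hand, $D_n''=|g_{m+1}\cdots g_{n-m}|$ is independent of $D_n'$, and $\E|D_n-D_n''|=O(m)$. We may thus replace $D_n$ by $D_n'$ in the first exponential and by $D_n''$ in the second. Part (1) then gives \eqref{eq:resonance}.

Cut the circle into $q$ arcs centered at the $z_a$. By Fourier inversion, $2\pi\sqrt n\,\Ps(D_n=k)$ equals
$$\sum_ae^{-iz_ak}\int_{|y|\le\pi\sqrt n/q}e^{-iy(k-n\lambda)/\sqrt n}\;\E\big[e^{iz_aD_n}e^{iy(D_n-n\lambda)/\sqrt n}\big]\,dy.$$
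By Lemma \ref{lem:fourier} and \eqref{eq:trunc}, the expectation is bounded by $Ce^{-cy^2}+O(n^{-2})$ on this range. Dominated convergence and \eqref{eq:resonance} show that, uniformly in $k$, the expression equals
$$\frac{\sqrt{2\pi}}\sigma\,e^{-\frac{(k-n\lambda)^2}{2\sigma^2n}}\sum_a\E[e^{iz_a(D_n-k)}]+o(1).$$
The last sum is $q\,\Ps(D_n\equiv k\bmod q)$.
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:gap}(3)]
For $l\ge1$, resampling $g_0$ changes only the terms $c_{jl}$ of $\xi_l$ with $j\le0$. By Lemma \ref{lem:interaction}, $\xi_l\in L^p$ and
$$\|\xi_l-\xi_l'\|_p\le4\sum_{j\le0}\|c_{jl}\|_p=O(\rho^{l/p}).$$
Since $S_n-n\lambda=M_1+\dots+M_n+\psi_0-\psi_n$, we have $\|S_n-n\lambda\|_2=\sigma\sqrt n+O(1)$. In particular the sum of the covariances of $(\xi_k)$ is $\sigma^2>0$. Theorem \ref{thm:J} applies to $\xi_k-\lambda$. Replacing its normalization by $\sigma\sqrt n$ costs $O(n^{-1/2})$. This proves the required estimate with $S_n$ in place of $D_n$.

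To return to $D_n$, put $R=2\sum c_{jk}$, where the sum is over $j\le0<k$ with $k-j\le m$. This is an $\cF_m$-measurable integer, and $\E|R|=O(1)$. By \eqref{eq:SD} and \eqref{eq:rare}, $S_n=\widetilde D_n+R$ outside an event of probability $O(n^{-2})$. For large $n$ we have $m\le\lfloor n/2\rfloor$. Conditioning on $\cF_{\lfloor n/2\rfloor}$ and using Lemma \ref{lem:fourier},
$$\sup_x\big|\Ps(\widetilde D_n+R\le x)-\Ps(\widetilde D_n\le x)\big|\le\frac{C\,\E|R|}{\sqrt n}.$$
Together with \eqref{eq:trunc}, this completes the proof.
\end{proof}

\subsection{Nonelementary actions}

\begin{proof}[Proof of Corollary \ref{cor:nonelem}]
Suppose first that the action is essential. Its orbits are then unbounded. The subgroup $G_0$ of Proposition \ref{prop:split} also acts essentially and nonelementarily. By Theorem \ref{thm:CS}, every half-space is disjoint from one of its $G_0$-translates, so $\cO$ is empty. Hence $\cN$ is the set of all hyperplanes, and Theorem \ref{thm:gap} applies.

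In general, move $o$ into the essential subcomplex given by Theorem \ref{thm:CS}. This changes $D_n$ by a bounded amount, apart from a factor $2$ if we subdivide. Conclusions (1) and (3) are unaffected.
\end{proof}

Finally, we check that Theorem \ref{thm:all} and Corollary \ref{cor:nonelem} fail in infinite dimension. The exponent $3/4$ below is the known rate of escape on $\Z\wr\Z$; see \cite{Er}.

\begin{proposition}\label{prop:example}
There are a nonelementary action on an infinite-dimensional CAT(0) cubical complex and a finitely supported admissible measure for which $(D_n-n\lambda)/\sqrt n\to\infty$ in probability.
\end{proposition}

\begin{proof}
Let $X$ be the cubical complex with vertex set $\bigoplus_\Z\Z$ and the $\ell^1$ distance, and let $o=0$. The group $\Z\wr\Z$ acts on $X$. Its generator $\alpha$ adds $1$ to the coordinate of index $0$, and its generator $\gamma$ shifts the coordinates. Orbits are unbounded. The visual boundary embeds equivariantly in the unit sphere of $\ell^2(\Z)$, where the shift has no finite orbit. So the action is nonelementary.

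Let $\mu$ be uniform on $\{\alpha^{\pm1},\gamma^{\pm1}\}$. The total exponent of $\gamma$ performs a lazy simple random walk on $\Z$. Let $L(x)$ be the number of steps $\alpha^{\pm1}$ made up to time $n$ while this walk is at $x$. Given this walk, the coordinates of $Z_no$ are the endpoints of independent simple random walks of lengths $L(x)$. So $D_n$ has conditional mean comparable to $\sum_x\sqrt{L(x)}$, and conditional variance at most $n$.

Now $\sum_xL(x)\sim n/2$. The number $Q$ of visited sites satisfies $\E Q=O(\sqrt n)$. Return probabilities are $O(k^{-1/2})$, so $\E\sum_xL(x)^2=O(n^{3/2})$. By H\"older's inequality,
$$\frac{\big(\sum L(x)\big)^{3/2}}{\big(\sum L(x)^2\big)^{1/2}}\le\sum\sqrt{L(x)}\le\sqrt{nQ}.$$
Hence $D_n$ is of order $n^{3/4}$ in probability. Thus $\lambda=0$ and $D_n/\sqrt n\to\infty$.
\end{proof}

\end{document}
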